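\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mV}{\mathbb V}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathbf c}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\mathop{\rm Sym}}
\newcommand{\reg}{{\rm reg}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
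{\Large $R$-matrix-valued Lax pairs and conformal blocks of integer level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the isomonodromic linear problem given by the $R$-matrix-valued Lax pair of
the $N$-body elliptic Calogero-Moser model with the ${\rm GL}_M$ Baxter-Belavin
$R$-matrix. An explicit transform identifies its solutions with those solutions of the
${\rm gl}_N$ Knizhnik-Zamolodchikov-Bernard (KZB) equations of level $M$ that have
prescribed monodromy. The size of the $R$-matrix becomes the level, and the spin exchange
operator of the Lax pair becomes the KZB connection on an $M^N$-dimensional space of
conformal blocks. Near $\tau=\imath\infty$ we expand the solutions in convergent Fourier
series of conformal blocks and express the coefficients through the double gamma
function. This gives a Painlev\'e/CFT correspondence on the one-punctured torus for all
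$N$ and $M$. For two particles the corresponding central charge is $13-6M-6/M$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper is about the elliptic Calogero-Moser model in its non-autonomous form
\cite{LO,Ta}, where the modulus $\tau$ of the elliptic curve serves as time. For
$N\geq2$ particles the Hamiltonian and the equations of motion are
\begin{equation}\label{cm}
H=\frac12\sum_j p_j^2-g^2\sum_{j<l}E_2(q_{jl})\,,\qquad
\dot q_j=p_j\,,\qquad \dot p_j=g^2\sum_{l\neq j}\wp'(q_{jl})\,.
\end{equation}
Here $q_{jl}=q_j-q_l$, the coupling $g$ is complex, and the dot stands for
$\p_t=2\pi\imath\,d/d\tau$. We write $\ee(x)=\exp(2\pi\imath x)$. The special functions
are listed in the Appendix.

For each integer $M\geq1$ the model has a Lax pair whose entries are operators in
$\mH=(\mC^M)^{\otimes N}$ \cite{LOZ}:
\begin{equation}\label{lax}
\begin{aligned}
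\mL_{jl}&=\delta_{jl}\,p_j+g(1-\delta_{jl})R_{jl}(z,q_{jl})\,,\\
\mM_{jl}&=g(1-\delta_{jl})F_{jl}(z,q_{jl})+g\,\delta_{jl}\sum_{i<k;\ i,k\neq l}F^0_{ik}(q_{ik})\,.
\end{aligned}
\end{equation}
The Baxter-Belavin matrix $R_{jl}$ (\ref{bb}) acts in the factors $j$ and $l$, while
$F=\p_qR$ and $F^0=F|_{z=0}$. The case $M=1$ is Krichever's pair \cite{Kr}. The Lax
equation and the heat equation $2\pi\imath\p_\tau R=M\p_zF$ show that, along solutions
of (\ref{cm}), the linear problem
\begin{equation}\label{lin}
M\p_z\Upsilon=\Upsilon\mL\,,\qquad \dot\Upsilon=\Upsilon\Big(\mM+\frac HM\Big)
\end{equation}
is compatible. The unknown is a row $\Upsilon=(\Upsilon_1,\dots,\Upsilon_N)$ with
$\Upsilon_l\in\mH^*$, which we call a Baker-Akhiezer function. The scalar term $H/M$
fixes its normalization. At $z=0$ the second equation admits the reduction
$\Upsilon_1=\dots=\Upsilon_N=\Psi$:
\begin{equation}\label{spin}
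\dot\Psi=\Psi\Big(g\mF^0+\frac HM\Big)\,,\qquad \mF^0=\sum_{j<l}F^0_{jl}(q_{jl})\,.
\end{equation}
This is the Schr\"odinger equation for quantum spins carried by classical particles, a
hybrid system in the sense of \cite{LRS}.

Grekov and Zotov \cite{GZ} traced the operator $\mF^0$ to a model of interacting tops.
They noted that it also occurs in the KZB equations, and they asked how the
Baker-Akhiezer functions of $R$-matrix-valued pairs are related to conformal blocks.
Other work produced a long-range spin chain from $\mF^0$ \cite{SZ}, its commuting
Hamiltonians \cite{CM}, and versions of type ${\rm BC}_N$ \cite{MMZ}. We know of no
published description of the solutions of (\ref{lin}) or (\ref{spin}) for general $N$
and $M>1$.

{\bf The aim of the paper} is to show that these solutions are conformal blocks. The
algebra that appears is ${\rm gl}_N$, whereas \cite{GZ} considered ${\rm gl}_M$. The
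number $M$ enters as the level.\footnote{Throughout, ``level'' means the level shifted by
the dual Coxeter number.}

Take new variables $\la\in\mC^N$, put $\Delta=\sum_j\p_j^2$, and consider the quantum
version of the scalar pair:
\begin{equation}\label{qlax}
\begin{gathered}
\sH=\frac12\Delta-g^2\sum_{j<l}E_2(\la_{jl})\,,\qquad
\sL_{lj}=\delta_{lj}\,\p_l+g(1-\delta_{lj})\phi(z,\la_{lj})\,,\\
\sM_{lj}=g(1-\delta_{lj})f(z,\la_{lj})-g\,\delta_{lj}\sum_{i<k;\ i,k\neq l}E_2(\la_{ik})\,.
\end{gathered}
\end{equation}
Up to scalar gauge factors, the two-point KZB equations of level $M$, with a vector
representation at $z$ and a symmetric power at the origin, read \cite{Be,FW,Che}
\begin{equation}\label{kzb2}
M\p_z\cY=\sL\cY\,,\qquad M\dot\cY=(\sH+\sM)\cY\,,\qquad \cY(z,\la,\tau)\in\mC^N .
\end{equation}
The same reduction as above gives the one-point equation \cite{EK}, also known as the
non-stationary elliptic Calogero-Moser equation:
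\begin{equation}\label{kzb1}
M\dot\cZ=\Big(\frac12\Delta-g(g+1)\sum_{j<l}E_2(\la_{jl})\Big)\cZ\,.
\end{equation}

The kernel of our transform solves an eigenvalue problem for the elliptic Dunkl
operators \cite{BFV}. Call $\la$ regular if no $\la_{jl}$ lies in $\mZ+\tau\mZ$. Let
$\Phi(u,\tau)$ be a germ at the $N!$ points $u$ obtained by permuting the coordinates of
a regular $\la$, and let $s_{jl}$ exchange $u_j$ and $u_l$. The {\em Dunkl system} is
\begin{equation}\label{dunkl}
\p_j\Phi=\Big(p_j+g\sum_{l\neq j}\phi(u_{lj},q_{jl})s_{jl}\Big)\Phi\,,\qquad
\dot\Phi=-g\sum_{j<l}f(u_{lj},q_{jl})s_{jl}\Phi\,.
\end{equation}
Along a solution of (\ref{cm}) it is compatible. Its solutions form an $N!$-dimensional
representation $\mV$ of the braid group of $N$ points on the torus, and $\mV$ does not
depend on $M$ (Section \ref{sec2}). With the theta vector $\theta\in\mC^M$ of
(\ref{theta}), put
\[
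S=\bigotimes_{j}\theta(Mu_j+q_j)\,,\qquad S_l=\bigotimes_{j}\theta(Mu_j+q_j+z\delta_{jl})\,,
\]
and define
\begin{equation}\label{tr}
\cY[\Phi,\Upsilon]=\Sym\Big(\Phi\sum_l\langle\Upsilon_l,S_l\rangle\,e_l\Big)\,,\qquad
\cZ[\Phi,\Psi]=\Sym\big(\Phi\,\langle\Psi,S\rangle\big)\,.
\end{equation}
Here $\Sym$ is the sum over all permutations, acting on the variables $u_j$ and on the
basis vectors $e_l$ of $\mC^N$.

A {\em conformal block with monodromy} $\mV$ is a linear map from $\mV$ to the symmetric
multivalued solutions of (\ref{kzb2}), or of (\ref{kzb1}), with at most power growth at
the diagonals, which commutes with the braid group. In other words, it is a set of $N!$
solutions with the same monodromy matrices as a basis of $\mV$.

\begin{predl}\label{main1}
Let $(p,q)$ be a solution of (\ref{cm}).

{\rm (a)} The row $\Upsilon$ solves (\ref{lin}) if and only if $\cY[\Phi,\Upsilon]$
solves (\ref{kzb2}) for all $\Phi\in\mV$. The covector $\Psi$ solves (\ref{spin}) if and
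only if $\cZ[\Phi,\Psi]$ solves (\ref{kzb1}) for all $\Phi\in\mV$.

{\rm (b)} If $2g\notin\mZ$, then (\ref{tr}) gives isomorphisms from the solution spaces
of (\ref{lin}) and (\ref{spin}) onto the spaces of two-point and one-point conformal
blocks with monodromy $\mV$. In particular, these spaces have dimensions $NM^N$ and
$M^N$.
\end{predl}

So at every positive integer level the partial differential equation (\ref{kzb1}) with
monodromy $\mV$ reduces to the ordinary linear equation (\ref{spin}). For $M=1$ and one
degree of freedom, part (a) is a form of the quantum Painlev\'e-Calogero correspondence
\cite{Su,ZZ}. For one degree of freedom and higher integer levels, Rumanov \cite{Ru}
found a different reduction, to a nonlinear system for apparent singularities.

Next, we compute the solutions. Let $\cC$ be the chamber
$\Im\la_1>\dots>\Im\la_N>\Im(\la_1-\tau)$, and put
\[
x_i=\ee(\la_i-\la_{i+1})\quad(1\leq i<N)\,,\qquad x_0=\ee(\tau-\la_1+\la_N)\,.
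\]
Suppose that $\mu\cdot\nu\notin\mZ$ for all nonzero $\nu$ in the root lattice. Then
(\ref{kzb1}) has a unique formal solution
\begin{equation}\label{B}
\cB_\mu=\ee\Big(\mu\cdot\la+\frac{\tau\mu^2}{2M}\Big)\,(1+\dots)\,,
\end{equation}
where the dots denote a power series in $x_0,\dots,x_{N-1}$ without constant term.
Indeed, the recursion for the coefficient of $\ee(\nu\cdot\la+d\tau)$ divides by
$Md-\mu\cdot\nu-\nu^2/2$. Up to elementary factors, the series $\cB_\mu$ are the traces
of intertwiners over affine Verma modules \cite{EK} and the partition functions of affine
Laumon spaces \cite{Ne}. Put $\gamma(x)=\Gamma(x)/\Gamma(x-g)$ and
\begin{equation}\label{GC}
\cG_\mu=\sum_{v\in S_N}\cc(v\mu)\cB_{v\mu}\,,\quad
\cc(\mu)=\prod_{j<l}\gamma(\mu_{lj})\,,\quad
C(\mu)=\prod_{j\neq l}\frac{\Gamma_2(\mu_{jl}+M)}{\Gamma_2(\mu_{jl}+M-g)}\,,
\end{equation}
where $\Gamma_2$ is the double gamma function with periods $1$ and $M$. Let
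$\delta=\prod_{j<l}(\ee(-\la_{jl}/2)-\ee(\la_{jl}/2))$. Its powers are taken in $\cC$ and
extended symmetrically.

\begin{predl}\label{main2}
Let $\Re a_1>\dots>\Re a_N>\Re a_1-1$, and let $1,g,a_1,\dots,a_N$ be linearly
independent over $\mathbb Q$. For each $b\in\mC^N$, equations (\ref{cm}) have a solution
$q=a\tau+b+o(1)$ as $\tau\to\imath\infty$. Along it, (\ref{spin}) has a basis of solutions
\[
\Psi^m=\ee(\tau a^2/2M)\,(\epsilon^m+o(1))\,,\qquad m\in\{0,\dots,M-1\}^N ,
\]
where $\epsilon^m$ is the standard basis of $\mH^*$. There is $\Phi^\reg\in\mV$ such that
$\delta^g\Phi^\reg$ is holomorphic and nonzero at $u=0$, and for large $\Im\tau$
\begin{equation}\label{kyiv}
\cZ[\Phi^\reg,\Psi^m]={\rm const}\sum_{n\in\mZ^N}\ee(n\cdot\eta)\,C(\mu)\,\cG_\mu\,,
\qquad \mu=a+m+Mn\,.
\end{equation}
The constant is nonzero and independent of $\la$ and $\tau$, and
\begin{equation}\label{eta}
\ee(\eta_j)=\ee(b_j)\prod_{l>j}\frac{\gamma(a_{jl})}{\gamma(1-a_{jl})}
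\prod_{l<j}\frac{\gamma(1-a_{lj})}{\gamma(a_{lj})}\,.
\end{equation}
The sum over $n$ and all the series $\cB_{v\mu}$ converge for $\la\in\cC$.
\end{predl}

The same expansion holds for Baker-Akhiezer functions (Section \ref{sec45}). At
coinciding $\la_j$ the kernel $\Phi^\reg$ drops out. Put
$Z_\mu(\tau)=\delta^g\cG_\mu|_{\la=0}$, and let $\cT^m$ be the solution of
\begin{equation}\label{tau}
\dot\cT=\cT\Big(\frac HM+g\sum_{j<l}\big(F^0_{jl}(q_{jl})+E_2(q_{jl})\big)\Big)
\end{equation}
with the same leading term as $\Psi^m$. Then, for all $\zeta\in\mC$,
\begin{equation}\label{kyiv0}
\Big\langle\cT^m,\bigotimes_j\theta(q_j+M\zeta)\Big\rangle
={\rm const}\sum_{n\in\mZ^N}\ee\Big(n\cdot\eta+\zeta\sum_j(m_j+Mn_j)\Big)\,C(\mu)\,Z_\mu(\tau)\,.
\end{equation}

For $M=1$ equation (\ref{tau}) is $\dot\cT=H\cT$, so $\cT$ is the isomonodromic tau
function. In this case (\ref{kyiv0}) is a version of the formula of Gamayun, Iorgov and
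Lisovyy \cite{GIL}, established on the torus in \cite{BDGT,DDG}. For $N=2$ the standard
interpretation of (\ref{kzb1}) as a null vector equation \cite{FLNO} makes $Z_\mu$, up to
an elementary factor, the one-point Virasoro block with central charge $13-6M-6/M$. We
do not use this interpretation in the proofs. Fourier series of blocks with these
central charges were discussed in \cite{ILT,BS}, and the case $M=2$ was related to
Painlev\'e equations in \cite{BS}. To our knowledge no equations for such series were
known for $M\geq3$. Formula (\ref{kyiv0}) shows that on the torus they are governed by
the $R$-matrix-valued Lax pair.

\section{Dunkl system and its monodromy}\label{sec2}

\paragraph{Compatibility.} Introduce the operators
\begin{equation}\label{sig}
\sigma_{jl}=\phi(u_{lj},q_{jl})s_{jl}\,,\quad \chi_{jl}=f(u_{lj},q_{jl})s_{jl}\,,\quad
A_j=\sum_{l\neq j}\sigma_{jl}\,,\quad B=\sum_{j<l}\chi_{jl}\,.
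\end{equation}
Let $\sigma'_{jl}$ and $\chi'_{jl}$ be obtained by differentiating $\phi$ and $f$ in the
first argument. The operator $\sigma_{jl}$ is antisymmetric in $j,l$, while $\sigma'_{jl}$
and $\chi_{jl}$ are symmetric. The Dunkl system says that $\Phi$ is annihilated by
$\nabla_j=\p_j-p_j-gA_j$ and by $\p_t+gB$.

\begin{predl}\label{flat}
Along a solution of (\ref{cm}) the system (\ref{dunkl}) is compatible, so the $N!$ values
of $\Phi$ on one orbit of $S_N$ can be prescribed freely. Every solution satisfies
\begin{equation}\label{lap}
\frac12\Delta\Phi=\Big(H+g^2\sum_{j<l}E_2(u_{jl})-g\sum_{j<l}\sigma'_{jl}\Big)\Phi\,.
\end{equation}
\end{predl}

\noindent{\em Proof.} The identities (\ref{fay}) give the relations of Fomin-Kirillov
type (cf.\ \cite{BFV,CM})
\[
\sigma_{jl}^2=E_2(q_{jl})-E_2(u_{jl})\,,\qquad
\sigma_{jl}\sigma_{lk}+\sigma_{lk}\sigma_{kj}+\sigma_{kj}\sigma_{jl}=0
\]
for distinct $j,l,k$. Operators with disjoint pairs of indices commute. Hence
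\begin{equation}\label{AA}
[A_j,A_l]=0\,,\qquad \sum_jA_j^2=2\sum_{j<l}\big(E_2(q_{jl})-E_2(u_{jl})\big)\,.
\end{equation}
We also have
\begin{equation}\label{com}
[\p_j,\sigma_{jl}]=-[\p_l,\sigma_{jl}]=-\sigma'_{jl}+\sigma_{jl}(\p_l-\p_j)\,,
\end{equation}
and the same with $\chi$ in place of $\sigma$. Thus $[\p_j,A_l]=[\p_l,A_j]$, and the
$\nabla_j$ commute.

Differentiate the first relation in (\ref{AA}) in $q_l$ and sum over $l\neq j$.
Differentiate the second one in $q_j$. With braces for the anticommutator, the results
are
\[
2[B,A_j]=\sum_{l\neq j}[\chi_{jl},A_j-A_l]\,,\qquad
\sum_{l\neq j}\{\chi_{jl},A_j-A_l\}=2\sum_{l\neq j}\wp'(q_{jl})\,.
\]
By the heat equation $\dot\sigma_{jl}=(p_j-p_l)\chi_{jl}+\chi'_{jl}$. Therefore
\begin{equation}\label{curv}
\begin{aligned}
{}[\p_t+gB,\nabla_j]&=-\dot p_j+g\sum_{l\neq j}\chi_{jl}(\p_j-p_j-\p_l+p_l)-g^2[B,A_j]\\
&=-\dot p_j+g^2\sum_{l\neq j}\wp'(q_{jl})+g\sum_{l\neq j}\chi_{jl}(\nabla_j-\nabla_l)\,.
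\end{aligned}
\end{equation}
The scalar terms cancel by (\ref{cm}). All commutators thus lie in the left ideal
generated by the $\nabla_j$, which is the compatibility condition.

Finally, differentiating (\ref{dunkl}) and using (\ref{com}), we get
\[
\Delta\Phi=\sum_j(p_j-gA_j)\p_j\Phi-2g\sum_{j<l}\sigma'_{jl}\Phi
=\Big(\sum_jp_j^2-g^2\sum_jA_j^2-2g\sum_{j<l}\sigma'_{jl}\Big)\Phi\,.
\]
With (\ref{AA}) this is (\ref{lap}). $\blacksquare$

\paragraph{Braid group.} Solutions can be continued along any path of regular orbits. We
also identify orbits which differ by a lattice shift of one coordinate $\la_i$. For a
point $u$ of the orbit of $\la$, let $j$ be the place occupied by $\la_i$. The shift
$\la_i\to\la_i+1$ acts by plain substitution. The shift $\la_i\to\la_i+\tau$ acts by
\begin{equation}\label{shift}
\begin{gathered}
\Phi^\sharp(u)=\ee(-q_j)\,\Phi(u+\tau e_j)\,,\\
\cY^\sharp_l(u)=\ee\big(M\tau/2+Mu_j+z\delta_{jl}\big)\,\cY_l(u+\tau e_j)\,,
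\end{gathered}
\end{equation}
and on $\cZ$ by the second formula with $z=0$. Substitution of (\ref{per}) shows that
these maps preserve (\ref{dunkl}), (\ref{kzb2}) and (\ref{kzb1}). For example, in the
equation for $\dot\Phi^\sharp$ the shift produces the extra term
$2\pi\imath(\p_j-p_j)\Phi$, which matches the extra terms $2\pi\imath\,\phi$ in the
transformation law of $f$. Continuation and shifts together define the action of the
braid group. By (\ref{thper}),
\begin{equation}\label{Sper}
S_l(u+e_j)=S_l(u)\,,\qquad
S_l(u+\tau e_j)=\ee\big(-M\tau/2-Mu_j-q_j-z\delta_{jl}\big)S_l(u)\,.
\end{equation}
Hence both maps (\ref{tr}) commute with this action.

\section{KZB equations from $R$-matrix-valued Lax pairs}\label{sec3}

\paragraph{$R$-matrix acting on theta functions.} We use a bar for the operators
(\ref{sig}) with $u_{lj}$ replaced by $u_{jl}$, for example
$\bar\sigma_{jl}=\phi(u_{jl},q_{jl})s_{jl}$. Put
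\[
K_{jl}=K_{lj}=M\bar\chi_{jl}-\bar\sigma'_{jl}+\bar\sigma_{jl}(\p_j-\p_l)\,.
\]
The first identity below is the realization of the Belavin $R$-matrix found by Shibukawa
and Ueno \cite{SU} and by Felder and Pasquier \cite{FP}. We prove it in our
normalization.

\begin{predl}\label{vertex}
For $j\neq l$, with $s_{jl}$ acting only on the variables $u$,
\begin{align}
R_{jl}(z,q_{jl})\,S_l&=\big(\phi(z,u_{lj})+\bar\sigma_{jl}\big)S_j\,,\label{V1}\\
MF_{jl}(z,q_{jl})\,S_l&=\big(f(z,u_{lj})+K_{jl}\big)S_j\,,\label{V2}\\
MF^0_{jl}(q_{jl})\,S_k&=\big(-E_2(u_{jl})+K_{jl}\big)S_k\qquad(k\neq j,l)\,.\label{V3}
\end{align}
\end{predl}

\noindent{\em Proof.} Only two tensor factors are involved, so take $j=1$, $l=2$. The
right-hand side of (\ref{V1}) is
\[
\phi(z,u_{21})\,\theta(Mu_1+q_1+z)\otimes\theta(Mu_2+q_2)
+\phi(u_{12},q_{12})\,\theta(Mu_2+q_1+z)\otimes\theta(Mu_1+q_2)\,.
\]
Its poles at $u_1=u_2$ cancel, and both terms have the multipliers (\ref{Sper}) of $S_2$.
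The $M^2$ components of $S_2$ are a basis of the entire functions with these multipliers.
So the expression equals $\tilde RS_2$ for a matrix $\tilde R$ independent of $u$.

As a function of $q_1$, the matrix $\tilde R$ has simple poles at
$q_{12}\in\mZ+\tau\mZ$, and its residue at $q_{12}=0$ is the permutation $P$. By
(\ref{thper}) it obeys the same quasi-periodicity (\ref{Rper}) as $R$. The difference
$\tilde R-R$ is therefore entire. Expand it in the basis $T_\alpha$ of the first factor.
For $z\notin\mZ+\tau\mZ$ each coefficient is a section of a nontrivial line bundle of
degree zero, so $\tilde R=R$.

The operator $M\p_{q_j}-\p_j$ annihilates every $S_k$. Applying it to (\ref{V1}) gives
(\ref{V2}). Setting $z=0$ in the factors $j,l$ gives (\ref{V3}). $\blacksquare$

\paragraph{Proof of Proposition \ref{main1}(a).} Put
$\psi_l=\langle\Upsilon_l,S_l\rangle$ and $\psi=\sum_l\psi_le_l$. On $\mC^N$-valued
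functions let $s_{jl}$ also exchange $e_j$ and $e_l$. We write $\simeq$ for equality after
applying $\Sym$. The operators (\ref{qlax}), written in the variables $u$, commute with
$\Sym$. The definition of $S_l$ and the heat equation for $\theta$ give
\[
M\p_zS_l=\p_lS_l\,,\qquad M\dot S_l=\Big(\frac12\Delta+\sum_jp_j\p_j\Big)S_l\,.
\]

Suppose that $\Upsilon$ solves (\ref{lin}). By (\ref{V1}),
\[
M\p_z\psi_l=(\sL\psi)_l+p_l\psi_l+g\sum_{j\neq l}\bar\sigma_{jl}\psi_j\,.
\]
Together with (\ref{dunkl}) this yields
\[
(M\p_z-\sL)(\Phi\psi)=g\sum_{l}\sum_{j\neq l}
\big(\Phi\,\bar\sigma_{jl}\psi_j-(\sigma_{lj}\Phi)\psi_l\big)e_l\,.
\]
The transposition $(jl)$ takes $\Phi\,(\bar\sigma_{jl}\psi_j)e_l$ to
$(\sigma_{jl}\Phi)\psi_je_j$. Hence the right-hand side is $\simeq0$, which is the first
equation in (\ref{kzb2}).

In the same way (\ref{V2}) and (\ref{V3}) give
\[
M\dot\psi=\Big(\frac12\Delta+\sum_jp_j\p_j+H+\sM+g\sum_{j<l}K_{jl}\Big)\psi\,.
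\]
Consequently
\begin{multline}\label{three}
\Big(M\p_t-\frac12\Delta-\sM\Big)(\Phi\psi)\\
=\Big(M\dot\Phi-\frac12\Delta\Phi+H\Phi\Big)\psi
-\sum_j(\p_j\Phi-p_j\Phi)\,\p_j\psi+g\,\Phi\sum_{j<l}K_{jl}\psi\,.
\end{multline}
By (\ref{dunkl}) and (\ref{lap}), the first two terms on the right are
\[
\sum_{j<l}\big(-gM\chi_{jl}\Phi+g\sigma'_{jl}\Phi-g^2E_2(u_{jl})\Phi\big)\psi
-g\sum_{j<l}(\sigma_{jl}\Phi)(\p_j-\p_l)\psi\,.
\]
In the third term apply the transposition $(jl)$:
\[
\Phi\,K_{jl}\psi\simeq\big(M\chi_{jl}\Phi-\sigma'_{jl}\Phi\big)\psi
+(\sigma_{jl}\Phi)(\p_j-\p_l)\psi\,.
\]
Everything in (\ref{three}) cancels except $-g^2\sum_{j<l}E_2(u_{jl})\Phi\psi$. This is
the second equation in (\ref{kzb2}).

For an arbitrary row $\Upsilon(z,\tau)$ the same calculation gives
\begin{equation}\label{inter}
\begin{aligned}
(M\p_z-\sL)\,\cY[\Phi,\Upsilon]&=\cY[\Phi,\ M\p_z\Upsilon-\Upsilon\mL]\,,\\
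(M\p_t-\sH-\sM)\,\cY[\Phi,\Upsilon]&=\cY[\Phi,\ M\dot\Upsilon-\Upsilon(M\mM+H)]\,.
\end{aligned}
\end{equation}
The values of $\Phi$ on an orbit are arbitrary, and the components of $S_l$ are linearly
independent. So a row whose transform vanishes for all $\Phi$ is zero. This proves the
converse implication. The second identity in (\ref{inter}) is regular at $z=0$. With
$z=0$ and $\Upsilon_l=\Psi$ it gives the statement about $\cZ$. $\blacksquare$

\paragraph{Proof of Proposition \ref{main1}(b).} The transform of a solution commutes
with the braid group by Section \ref{sec2}. It has power growth because (\ref{dunkl}) has
regular singularities. Injectivity has just been shown.

Conversely, let $\Phi\mapsto\cY[\Phi]$ be a conformal block with monodromy $\mV$. A
solution $\Phi$ is determined by its values on one orbit, so
$\cY[\Phi]=\Sym(\Phi\psi)$ for a unique $\mC^N$-valued function $\psi$. Compatibility with
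continuation means that $\psi$ is single-valued on the regular set. Compatibility with
shifts means that $\psi_l$ has the multipliers (\ref{Sper}). The growth condition makes
$\psi$ meromorphic at the generic points of the diagonals.

Consider such a point on $\la_1=\la_2$, and put $w=\la_{12}$. The system (\ref{dunkl})
for the $N!$ values of $\Phi$ has a logarithmic pole there. Its residue is $-g$ times an
involution, and $2g\notin\mZ$. It therefore has a basis of solutions $w^{\mp g}G_k$, where
the vectors $G_k$ are the columns of a holomorphic invertible matrix. The corresponding
$\cY[\Phi]$ is $w^{\mp g}$ times a meromorphic function. The most singular part of
$\sH+\sM$ is
\[
\p_w^2-\frac{g(g+P)}{w^2}\,,
\]
where $P$ exchanges $e_1$ and $e_2$. So the leading exponent of a nonzero $\cY[\Phi]$ is
one of $-g$, $1-g$, $g$, $g+1$. Since $2g\notin\mZ$, the function $w^{\pm g}\cY[\Phi]$ is
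holomorphic. The matrix with columns $G_k$ is invertible, and so $\psi$ is holomorphic
too.

By Hartogs' theorem $\psi$ is entire. Its multipliers then force
$\psi_l=\langle\Upsilon_l,S_l\rangle$ for some $\Upsilon_l\in\mH^*$, and $\Upsilon$ solves
(\ref{lin}) by part (a). The one-point case is the same, with $P$ replaced by $1$.
$\blacksquare$

\section{Fourier series of conformal blocks}\label{sec4}

Here we prove Proposition \ref{main2}. We first construct the solutions as convergent
power series and show that each Fourier mode in $b$ is a single conformal block. The
coefficients are then fixed by monodromy. This last step reverses the argument of
\cite{ILT}, where a Fourier transform is used to diagonalize the monodromy of conformal
blocks.

\subsection{Solutions near $\tau=\imath\infty$}\label{sec41}

Put $\beta=a\tau+b$ and
\[
y_i=\ee(\beta_i-\beta_{i+1})\quad(1\leq i<N)\,,\qquad y_0=\ee(\tau-\beta_1+\beta_N)\,.
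\]
Their product is $\ee(\tau)$. On functions of $y$ the dot acts as $(2\pi\imath)^2D$, with
\[
D=\sum_i\alpha_iy_i\p_{y_i}\,,\qquad \alpha_i=a_i-a_{i+1}\,,\quad\alpha_0=1-a_1+a_N\,.
\]
Consider the Banach algebra of power series in the $y_i^{1/M}$ which converge absolutely
for $|y_i|\leq\varepsilon$. All $\Re\alpha_i$ are positive. Hence $D^{-1}$ is bounded,
uniformly in $\varepsilon$, on the series without constant term.

Substitute $q=\beta+\xi$. For $j<l$ the quantities $\ee(q_{jl})$ and $\ee(\tau-q_{jl})$ are
non-constant monomials in $y$ times $\ee(\pm\xi_{jl})$. By (\ref{four}), the functions
$E_2$, $\wp'$ and $f(u,\cdot)$ at $q_{jl}$ are power series in these two quantities without
constant term. The same holds for $F^0$, in their $M$-th roots. For small $\varepsilon$
the contraction principle now gives three statements.

\begin{itemize}
\item Equations (\ref{cm}) have a unique solution for which $\xi$ is a power series in
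$y$ with $\xi(0)=0$. Along it $p=2\pi\imath a+O(y)$ and $H=(2\pi\imath)^2a^2/2+O(y)$.
\item Equation (\ref{spin}) has a unique solution $\Psi^m$ for which
$\ee(-\tau a^2/2M)\Psi^m$ is a power series in $y^{1/M}$ with constant term $\epsilon^m$.
\item For $u$ in a bounded symmetric domain, the equation $\dot\Phi=-gB\Phi$ has a unique
solution which is a power series in $y$ with a given constant term $\Phi_0(u)$. Each
Taylor coefficient of $\Phi$ is a finite sum of permutations of $\Phi_0$ multiplied by
Laurent polynomials in the $\ee(u_j)$.
\end{itemize}

At $y=0$ the equations $\nabla_j\Phi=0$ become
\begin{equation}\label{trig}
\frac{\p_j\Phi_0}{2\pi\imath}=\Big(a_j-\sum_{l>j}\frac{g}{1-\ee(u_{lj})}\,s_{jl}
+\sum_{l<j}\frac{g}{1-\ee(u_{jl})}\,s_{jl}\Big)\Phi_0\,.
\end{equation}
If $\Phi_0$ solves (\ref{trig}), then $\Phi\in\mV$. Indeed, by (\ref{curv}) the functions
$\nabla_j\Phi$ solve a homogeneous linear system of the same kind, with zero constant
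term, so they vanish. We extend $\Phi$ to all $\la\in\cC$ by means of (\ref{dunkl}). It
remains holomorphic and periodic in $\beta$ and $\tau$ for $|y_i|<\varepsilon$.

\subsection{Trigonometric limit}

For $w\in S_N$ write $\la_w=(\la_{w(1)},\dots,\la_{w(N)})$, so that
$w\mu\cdot\la=\mu\cdot\la_w$. In terms of the values $\Phi_0(\la_w)$, system (\ref{trig})
expresses $(2\pi\imath)^{-1}\p/\p\la_i$ by a matrix holomorphic in $x_1,\dots,x_{N-1}$
near $x=0$. Its value at $x=0$ is
\[
(\Xi_i\,\omega)_w=(wa)_i\,\omega_w+g\sum_{k}{\rm sgn}(k-i)\,\omega_{(ik)w}\,,
\]
where the sum runs over those $k$ for which $(ik)w$ is shorter than $w$. These matrices
are triangular. Their joint eigenvalues are the vectors $va$, $v\in S_N$, which are
distinct modulo $\mZ^N$. So (\ref{trig}) has a basis of solutions
\[
\Phi_0^v(\la_w)=\ee(va\cdot\la)\,\big(\omega^v_w+O(x)\big)\,,\qquad \omega^v_v=1\,,
\]
where the eigenvector $\omega^v$ is supported on $v$ and on longer permutations. Let
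$\Phi^v\in\mV$ be the corresponding solutions. Under $\la_i\to\la_i+1$ the solution
$\Phi^v$ is multiplied by $\ee((va)_i)$.

We need the sums $L_v=\sum_w\omega^v_w$. Put $(P_i\omega)_w=\omega_{(i,i+1)w}$. The
formula for $\Xi_i$ gives the degenerate Hecke relations
\[
\Xi_iP_i-P_i\Xi_{i+1}=g\,,\qquad [P_i,\Xi_k]=0\quad(k\neq i,i+1)\,.
\]
If $v(l)=i$ and $v(j)=i+1$ with $j<l$, they imply
$\omega^{(i,i+1)v}=(P_i+g/a_{jl})\,\omega^v$. The longest permutation has $L_v=1$.
Descending from it, we obtain
\begin{equation}\label{Lv}
L_v=\prod_{j<l,\ v(j)<v(l)}\Big(1+\frac g{a_{jl}}\Big)\,.
\end{equation}

Let $\cB^0_\mu$ be the leading coefficient of $\cB_\mu$ in $\ee(\tau)$. This is the
Harish-Chandra series of the trigonometric Calogero-Moser operator. At $y=0$ both
$E_2(u)$ and $-\phi'(u,q_{jl})$ become $\pi^2/\sin^2\pi u$. So (\ref{lap}) shows that
$\Sym\Phi_0$ is an eigenfunction of that operator, and $\Sym\Phi_0^v=L_v\cB^0_{va}$.

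After conjugation by $\delta^{g}$, system (\ref{trig}) is the eigenvalue problem for
Cherednik's operators with multiplicity $-g$. We use two known facts, valid for
$g\notin\mathbb Q$.

\begin{itemize}
\item[(i)] System (\ref{trig}) has a solution $\Phi_0^\reg$ such that
$\delta^g\Phi_0^\reg$ is holomorphic and nonzero at $u=0$ \cite[Theorem 3.15]{Op}.
\item[(ii)] For $\mu$ as in (\ref{B}), the function $\delta^g\sum_vk_v\cB^0_{v\mu}$ extends
to a symmetric holomorphic function near $\la=0$ if and only if the $k_v$ are
proportional to $\cc(v\mu)$. For $k_v=\cc(v\mu)$ its value at $\la=0$ is a nonzero constant
depending only on $N$ and $g$ \cite{HO,HS}.
\end{itemize}

We normalize $\Phi_0^\reg$ by $\Sym\Phi_0^\reg=\sum_v\cc(va)\cB^0_{va}$. The corresponding
element of $\mV$ is
\begin{equation}\label{hv}
\Phi^\reg=\sum_vh_v\Phi^v\,,\qquad h_v=\cc(va)/L_v\neq0\,.
\end{equation}
The operator $B$ is holomorphic at $u=0$ and commutes with symmetric functions. Hence
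$\delta^g\Phi^\reg$ and all its Taylor coefficients in $y$ are holomorphic at $u=0$.

\subsection{Fourier modes}

Fix $m$ and put $\cZ^v=\cZ[\Phi^v,\Psi^m]$. Regard $\beta$ and $\tau$ as independent
variables. The function $\ee(-va\cdot\la-\tau a^2/2M)\,\cZ^v$ is holomorphic in the convex
tube $\la\in\cC$, $|y_i|<\varepsilon$. It has period $1$ in each $\la_i$, period $M$ in
each $\beta_j$, and period $2M$ in $\tau$. So it is the sum of a convergent Fourier series.
Returning to $b=\beta-a\tau$, we get
\begin{equation}\label{modes}
\cZ^v=\sum_{n\in\mZ^N}\ee\Big(\frac{n\cdot b}M\Big)\cZ^v_n\,,\quad
\cZ^v_n=\sum_{\nu\in\mZ^N}\sum_{d\in\mZ}k_{\nu,d}\;
\ee\Big(v(a+\nu)\cdot\la+\tau\,\frac{a^2+2a\cdot n+d}{2M}\Big)\,.
\end{equation}
By Proposition \ref{main1}, $\cZ^v$ solves (\ref{kzb1}) for each $b$. Hence so does each
$\cZ^v_n$.

The coefficients in (\ref{modes}) are found by multiplying the series of Section
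\ref{sec41} by the theta series $S$. A monomial in $y^{1/M}$ has the form
$\ee((k\tau+n''\cdot\beta)/M)$ with $k\geq0$. Combined with the term $n'\in\mZ^N$ of $S$,
it contributes to $n=n'+n''$ and $d=2k+n'^2$. Thus $d\geq0$, and only finitely many terms
contribute to a given pair $(n,d)$. Their sum is a finite combination of the values
$\Phi_0^v(\la_w)$, with Laurent polynomials in the $\ee(\la_i)$ as coefficients. So for
fixed $(n,d)$ the exponents $v\nu$ lie in finitely many translates of the cone spanned by
the positive roots.

A nonzero series of this type has a lowest term: take the smallest $d$, and then a minimal
$v\nu$. The potential in (\ref{kzb1}) is a power series in $x_0,\dots,x_{N-1}$ without
constant term. The lowest term of a solution must therefore satisfy
\[
(a+\nu)^2=a^2+2a\cdot n+d\,.
\]
Since $1,a_1,\dots,a_N$ are independent over $\mathbb Q$, this forces $\nu=n$ and $d=n^2$.
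Subtract the multiple of $\cB_{v(a+n)}$ which removes this term. The remainder is a
solution of the same type with no possible lowest term, so it is zero. Thus
\begin{equation}\label{single}
\cZ^v_n=c^v_n\,\cB_{v(a+n)}
\end{equation}
with constants $c^v_n$ independent of $b$. Whenever $c^v_n\neq0$, the series
$\cB_{v(a+n)}$ converges in $\cC$ for $|\ee(\tau)|<\varepsilon^N$.

Under $\beta_j\to\beta_j+1$ we have $S\to Q_j^{-1}S$ and $\mF^0\to Q_j^{-1}\mF^0Q_j$. The
uniqueness of $\Psi^m$ gives $\Psi^m\to\ee(m_j/M)\Psi^mQ_j$. Hence $c^v_n=0$ unless
$n\equiv m$ modulo $M$.

\subsection{Coefficients}

Two relations determine the $c^v_n$. The first comes from the regularity of $\Phi^\reg$.
The mode $n$ of $\cZ[\Phi^\reg,\Psi^m]$ is $\sum_vh_vc^v_n\cB_{v(a+n)}$. Its leading
coefficient in $\ee(\tau)$ is $\delta^{-g}$ times a symmetric function holomorphic at
$\la=0$. By fact (ii) there are constants $c_n$ such that
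\begin{equation}\label{rel1}
h_v\,c^v_n=c_n\,\cc(v(a+n))\,,\qquad
\cZ[\Phi^\reg,\Psi^m]=\sum_nc_n\,\ee(n\cdot b/M)\,\cG_{a+n}\,.
\end{equation}

The second relation comes from the shift (\ref{shift}) of $\la_N$ by $\tau$. The map
\[
\la\mapsto\hat\la=(\la_N+\tau,\la_1,\dots,\la_{N-1})
\]
preserves $\cC$ and permutes the $x_i$ cyclically. Comparing leading terms and using the
uniqueness of (\ref{B}), we find
\begin{equation}\label{Bsharp}
\cB_\mu^\sharp=\cB_{(\mu_2,\dots,\mu_N,\mu_1+M)}\,.
\end{equation}

Fix $j$ and choose $v$ with $v(j)=1$. Define $v'$ by $v'(j)=N$ and $v'(l)=v(l)-1$ for
$l\neq j$. Then $\hat\la_v=\la_{v'}+\tau e_j$. The solution $(\Phi^v)^\sharp$ has the same
multipliers under real shifts as $\Phi^{v'}$. Hence
$(\Phi^v)^\sharp=\varkappa\,\Phi^{v'}$ with $\varkappa$ independent of $\la$ and $\tau$.
To find $\varkappa$, let $I_v$ be the mean value of $\ee(-va\cdot\la)\Phi^v(\la_v)$ over a
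real torus in $\cC$. It does not depend on the torus, and $I_v\to\omega^v_v=1$ as
$y\to0$. Taking mean values in
\[
\varkappa\,\Phi^{v'}(\la_{v'})=\ee(-q_j)\,\Phi^v(\hat\la_v)
\]
gives $\varkappa I_{v'}=\ee(a_j\tau-q_j)I_v$. In the limit $\tau\to\imath\infty$ we obtain
$\varkappa=\ee(-b_j)$.

The transform commutes with shifts, so $(\cZ^v)^\sharp=\ee(-b_j)\cZ^{v'}$. By
(\ref{single}) and (\ref{Bsharp}) this means
\begin{equation}\label{rel2}
c^v_n=c^{v'}_{n+Me_j}\,.
\end{equation}
Put $\mu=a+n$. Relations (\ref{rel1}) and (\ref{rel2}) give
\begin{equation}\label{rec}
c_{n+Me_j}=c_n\,\frac{h_{v'}}{h_v}\prod_{l\neq j}\frac{\gamma(\mu_{lj})}{\gamma(\mu_{jl}+M)}
=c_n\,\frac{h_{v'}}{h_v}\,\frac{C(\mu+Me_j)}{C(\mu)}\,,
\end{equation}
where the last step uses (\ref{g2}). By (\ref{Lv}) and (\ref{hv}),
\[
\frac{h_{v'}}{h_v}=\prod_{l\neq j}\frac{\gamma(a_{jl})}{\gamma(a_{lj})}\;
\prod_{l>j}\Big(1+\frac g{a_{jl}}\Big)\prod_{l<j}\Big(1+\frac g{a_{lj}}\Big)^{-1}.
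\]
Since $\gamma(-x)=(1+g/x)\gamma(1-x)$, this equals $\ee(\eta_j-b_j)$, with $\eta$ as in
(\ref{eta}). So (\ref{rec}) turns (\ref{rel1}) into (\ref{kyiv}).

The factors in (\ref{rec}) are finite and nonzero by the assumption on $a$ and $g$. If the
constant in (\ref{kyiv}) were zero, all $c^v_n$ would vanish. Then $\cZ[\Phi,\Psi^m]=0$ for
all $\Phi$, and so $\Psi^m=0$, which is false. Hence $c^v_n\neq0$ for all $v$ and all
$n\equiv m$. The convergence statements follow from (\ref{modes}) and (\ref{single}). This
completes the proof of Proposition \ref{main2}. $\blacksquare$

\subsection{Tau function and Baker-Akhiezer function}\label{sec45}

\paragraph{Tau function.} The function $\delta^g\cZ[\Phi^\reg,\Psi^m]$ is holomorphic near
$\la=0$, and so are its Fourier modes in $b$. We may therefore multiply (\ref{kyiv}) by
$\delta^g$ and restrict it to $\la=(\zeta,\dots,\zeta)$. Let $\varphi(\tau)$ be the value of
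$\delta^g\Phi^\reg$ at $u=0$. Since $f(0,q)=-E_2(q)$, system (\ref{dunkl}) gives
\[
\dot\varphi=g\sum_{j<l}E_2(q_{jl})\,\varphi\,.
\]
So $\varphi\Psi^m$ is a nonzero constant multiple of $\cT^m$. Under a common shift of all
coordinates by $\zeta$, the function $\Phi^\reg$ is multiplied by $\ee(\zeta\sum_ja_j)$ and
$\cG_\mu$ by $\ee(\zeta\sum_j\mu_j)$. This proves (\ref{kyiv0}). By fact (ii), $Z_\mu$ is
$\ee(\tau\mu^2/2M)$ times a power series in $\ee(\tau)$ whose constant term does not
depend on $\mu$.

\paragraph{Baker-Akhiezer function.} Both $\mL$ and $\sL$ have the residue $g(J-1)$ at
$z=0$, where all entries of the $N\times N$ matrix $J$ equal $1$. Since $Ng/M\notin\mZ$,
the first equation in (\ref{lin}) has a unique solution
\[
\Upsilon^m=z^{(N-1)g/M}\big((\Psi^m,\dots,\Psi^m)+O(z)\big)\,.
\]
It solves the second equation as well. Indeed, by compatibility the defect of that
equation solves the first one, and its leading coefficient vanishes by (\ref{spin}).

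In the same way, a solution of (\ref{kzb2}) of the form
$z^{(N-1)g/M}(\cZ\sum_le_l+O(z))$ is determined by $\cZ$. Call it the two-point extension
of $\cZ$. The function $\cY[\Phi^\reg,\Upsilon^m]$ is the two-point extension of
$\cZ[\Phi^\reg,\Psi^m]$, and it has period $M$ in each $b_j$. Its Fourier modes solve
(\ref{kzb2}), so they are the extensions of the modes of (\ref{kyiv}). Hence (\ref{kyiv})
holds for $\cY[\Phi^\reg,\Upsilon^m]$, with the same coefficients and with each $\cG_\mu$
replaced by its two-point extension.

\section{Conclusion}

We have shown that the classical Lax pair with ${\rm GL}_M$ $R$-matrices and the quantum
scalar Lax pair of level $M$ are intertwined by the transform (\ref{tr}). The
correspondence is summarized in the table.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$R$-matrix-valued Lax pair & KZB equations for ${\rm gl}_N$\\
\hline
size $M$ of the $R$-matrix & level $M$\\
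trajectory $(p(\tau),q(\tau))$ & monodromy $\mV$\\
Baker-Akhiezer function $\Upsilon$ & two-point block with monodromy $\mV$\\
spin state $\Psi$ & one-point block with monodromy $\mV$\\
operator $g\mF^0+H/M$ & KZB connection in $\tau$\\
basis state $m$ at $\tau=\imath\infty$ & class of $\mu-a$ modulo $M$\\
\hline
\end{tabular}
\end{center}

The table accounts for the size of the quantum space: its $M^N$ states are the classes of
the lattice $\mZ^N$ modulo $M$. The correspondence also works in the opposite direction.
By (\ref{single}), each generic conformal block $\cB_\mu$ of positive integer level is an
$N$-fold integral over $b$ of an expression built from solutions of ordinary differential
equations.

Two points are not settled here. First, $Z_\mu$ was defined as a limit of KZB blocks. We
expect it to equal, up to an elementary factor, the Nekrasov function of the $U(N)$ theory
with adjoint matter at $\epsilon_2=-M\epsilon_1$, but we have not proved this. Second, we
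treated the classical pair of type ${\rm A}_{N-1}$. The quantum pair and the ${\rm gl}_M$
blocks of \cite{GZ}, as well as the ${\rm BC}_N$ pairs of \cite{MMZ}, require separate
work.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $\vartheta(z)$ be the odd Jacobi theta function of modulus $\tau$. We use
\begin{equation}
\phi(u,q)=\frac{\vartheta'(0)\vartheta(u+q)}{\vartheta(u)\vartheta(q)}\,,\qquad
f(u,q)=\p_q\phi(u,q)\,,\qquad E_2(u)=-\p_u^2\log\vartheta(u)\,.
\end{equation}
A prime on $\phi$ or $f$ denotes the derivative in the first argument. We have
$E_2'=\wp'$, $f(0,q)=-E_2(q)$, $\phi(u,q)=\phi(q,u)=-\phi(-u,-q)$, and the heat equation
$2\pi\imath\p_\tau\phi=f'$. The functions $\phi$ and $f$ have period $1$, and
\begin{equation}\label{per}
\phi(u+\tau,q)=\ee(-q)\phi(u,q)\,,\qquad
f(u+\tau,q)=\ee(-q)\big(f(u,q)-2\pi\imath\,\phi(u,q)\big)\,.
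\end{equation}
The Fay identity and its degeneration are
\begin{equation}\label{fay}
\begin{gathered}
\phi(u,q)\phi(u',q')=\phi(u-u',q)\phi(u',q+q')+\phi(u'-u,q')\phi(u,q+q')\,,\\
\phi(u,q)\phi(-u,q)=E_2(q)-E_2(u)\,.
\end{gathered}
\end{equation}
In the strip $0<\Im q<\Im\tau$,
\begin{equation}\label{four}
\phi(u,q)=-2\pi\imath\sum_{n\in\mZ}\frac{\ee(nq)}{1-\ee(u+n\tau)}\,.
\end{equation}

Let $\epsilon_c$, $c\in\mZ_M$, be the standard basis of $\mC^M$. Put
$Q\epsilon_c=\ee(-c/M)\epsilon_c$, $\Lambda\epsilon_c=\epsilon_{c+1}$ and
$T_\alpha=Q^{\alpha_1}\Lambda^{\alpha_2}$. The Baxter-Belavin $R$-matrix \cite{Bax,Bel} is
\begin{equation}\label{bb}
R_{12}(z,q)=\frac1M\sum_{\alpha\in\mZ_M\times\mZ_M}T_\alpha\otimes T_\alpha^{-1}\;
\ee\Big(\frac{\alpha_2q}M\Big)\,\phi\Big(\frac{z+\alpha_1+\alpha_2\tau}M\,,\,q\Big)\,.
\end{equation}
In the notation of \cite{GZ} it is $M^{-1}R^{z/M}_{12}(q)$, with $\tilde N=M$ and
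$\nu=g/M$. Its residues at $z=0$ and $q=0$ are the identity and the permutation $P$. It
commutes with $Q\otimes Q$, and
\begin{equation}\label{Rper}
R(z,q+1)=Q_1^{-1}R(z,q)Q_1\,,\qquad R(z,q+\tau)=\ee(-z/M)\,\Lambda_1^{-1}R(z,q)\Lambda_1\,.
\end{equation}

The theta vector is
\begin{equation}\label{theta}
\theta(u)=\sum_{n\in\mZ}\ee\Big(\frac{n^2\tau}{2M}+\frac{nu}M\Big)\,\epsilon_{n\,{\rm mod}\,M}\,.
\end{equation}
It satisfies $2\pi\imath\p_\tau\theta=\frac M2\theta''$ and
\begin{equation}\label{thper}
\begin{gathered}
\theta(u+1)=Q^{-1}\theta(u)\,,\qquad
\theta(u+\tau)=\ee\Big(-\frac{\tau+2u}{2M}\Big)\Lambda^{-1}\theta(u)\,,\\
\theta(u+M\tau)=\ee(-M\tau/2-u)\,\theta(u)\,.
\end{gathered}
\end{equation}

The double gamma function with periods $1$ and $M$ has no zeros, has poles only at
non-positive integers, and satisfies
\begin{equation}\label{g2}
\Gamma_2(x+M)=\sqrt{2\pi}\;\Gamma_2(x)/\Gamma(x)\,.
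\end{equation}

\end{document}
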